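\documentclass[12pt]{amsart}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stable CMC surfaces in $\mathbb S^2\times\mathbb R$]{A short proof of the classification of stable constant mean curvature surfaces in $\mathbb S^2\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Souam's theorem: a closed constant mean curvature (CMC) surface immersed in $\mathbb S^2\times\mathbb R$ is stable exactly when it is a finite union of horizontal slices or a rotational sphere of mean curvature $H\geq H_0\approx 0.185$. Positive genus is excluded by two applications of Stokes' theorem. In genus zero, differentiating a single vector gives the rotational symmetry, the embeddedness and the second variation form together. Only textbook results are quoted. The computation in genus zero also shows that CMC spheres in $\mathbb H^2\times\mathbb R$ are stable.
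\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

Let $\Sigma$ be a closed surface (compact, without boundary, possibly disconnected) immersed in an oriented Riemannian 3-manifold. Its area is stationary under deformations preserving volume exactly when its mean curvature $H$ is constant. Given a unit normal $N$, with second fundamental form $\sigma$, the second variation of area is described by
$$Q(u,v)=-\int_\Sigma uLv\,dA,\qquad L=\Delta+|\sigma|^2+\Ric(N).$$
Following \cite{BCE}, we call $\Sigma$ {\it stable} if
\begin{equation}\label{stab}
Q(u,u)\geq 0\quad\text{whenever } u\in\mathcal C^\infty(\Sigma)\text{ and }\int_\Sigma u\,dA=0.
\end{equation}
When $H\neq0$ we take $N$ in the direction of the mean curvature vector. Then $\Sigma$ is oriented and $H=\frac12\operatorname{tr}\sigma>0$.

Closed stable surfaces are round spheres in the simply connected space forms, by Barbosa, do Carmo and Eschenburg \cite{BCE}. They are rotational spheres in the Heisenberg space, by recent work of Espinar and Mira \cite{EM}. In $\mathbb S^2\times\mathbb R$ they were classified by Souam \cite[Theorems 2.2 and 4.1]{S1}: they are the finite unions of slices $\mathbb S^2\times\{t\}$ and the rotational spheres whose mean curvature is at least a certain number $H_0$. This is the theorem we reprove. We do not revisit the genus bounds obtained in \cite{S1} for other ambient spaces.

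The proof in \cite{S1} has three steps. First, the genus is shown to be zero by means of Brill--Noether theory, conformal balancing, the Willmore and Li--Yau inequalities, a result on maps of index one, Alexandrov reflection and nodal domains. Second, the sphere is rotational, by the theorem of Abresch and Rosenberg \cite{AR} or by another nodal argument. Third, $H_0$ is found from Courant's theorem, Koiso's criterion \cite{K} and Pedrosa's area formula \cite{P}.

Better methods are known for each step. Souam \cite{S2} shortened the first by working with a conformal immersion of the ambient space into $\mathbb S^3$. Torralbo and Urbano \cite{TU}, after Palmer \cite{Pa} and Ros \cite{R}, control the genus of stable surfaces by testing with the Euclidean components of harmonic vector fields. For the second step, Leite \cite{L} showed directly that the level curves are circles centered on one axis. For the third, Torralbo and Urbano \cite{TU} found, in the Berger spheres and other homogeneous spaces, that all CMC spheres have the same form $Q$. They then solve $Lv=1$ in a special conformal parameter and apply Koiso's criterion.

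We keep the three steps and the ideas just credited to \cite{L,TU}. Our contribution is to carry them out with much less work.

In Section 2 we treat spheres. Once the Abresch--Rosenberg differential is known to vanish, the single formula (\ref{dw}) gives both the axis and an explicit conformal diffeomorphism onto the round sphere. It replaces the study of level curves or profile curves, the construction of a conformal parameter and the nodal arguments. The equation $Lv=\text{const}$ is then solved in one line, and this gives $H_0$ (Theorem \ref{threshold}). We need no description of $\ker L$ and no prior knowledge of the family of rotational spheres.

In Section 3 we write the test functions of \cite{Pa,R,TU} in complex form. Their energy can then be read from one first derivative. This avoids computing their Laplacian, and it uses no balancing, no Gauss equation and no Gauss--Bonnet formula.

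In Section 4 we deduce the classification (Theorem \ref{main}). Section 5, which is not needed for it, treats spheres in $\mathbb H^2\times\mathbb R$.

\medskip
We now fix notation. Regard $\mathbb S^2\times\mathbb R$ as a hypersurface of $\mathbb R^3\times\mathbb R$. Write $x=(p,t)$ for the immersion, $N=(n,\nu)$ for its normal, $g$ for the induced metric and $A$ for the shape operator. The gradient of the height is $T=\nabla t=\partial_t-\nu N=(-\nu n,1-\nu^2)$. The ambient Ricci tensor is $\langle\,,\rangle-dt^2$ and $\partial_t$ is parallel, so
\begin{equation}\label{basic}
\Ric(N)=|T|^2=|n|^2=1-\nu^2,\qquad \Delta t=2H\nu,\qquad \dv\sigma=\nu\,dt.
\end{equation}
The last formula is the traced Codazzi equation $\dv\sigma-2\,dH=-\Ric(N,\cdot)$. The unit normal of $\mathbb S^2\times\mathbb R$ in $\mathbb R^4$ is $(p,0)$, and $\langle dn,p\rangle=-\langle n,dp\rangle=\nu\,dt$. Hence the derivative of $N$ and the second fundamental form $B$ of $\Sigma$ in $\mathbb R^4$ are
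\begin{equation}\label{R4}
dN=-A+\nu\,dt\,(p,0),\qquad B=\sigma N-(g-dt^2)\,(p,0).
\end{equation}

Besides basic differential geometry we use two classical facts.

(a) A closed connected Riemann surface of positive genus carries a nonzero holomorphic 1-form. In genus zero, every holomorphic quadratic differential vanishes (see \cite{GH}).

(b) The first nonzero eigenvalue of the Laplacian of the unit 2-sphere is $2$, and the coordinate functions are eigenfunctions for it.

\section{STABILITY OF CMC SPHERES IN $\mathbb S^2\times\mathbb R$}

In this section $\Sigma$ is an immersed sphere of constant mean curvature $H>0$. We set
$$k=H+\frac{1-\nu^2}{4H},\qquad w=n+2Hp.$$
Then $k>0$ and
\begin{equation}\label{alg}
|T|^2=4H(k-H),\quad |w|^2=4Hk,\quad \langle w,p\rangle=2H,\quad \langle w,dp\rangle=-\nu\,dt.
\end{equation}

\begin{proposition}\label{round}
The surface $\Sigma$ is embedded and rotational, and $H$ determines it up to ambient isometries. With the metric $g_0=k^2g$ it is a round unit sphere having $\nu$ as a coordinate function. Moreover $|\sigma|^2+\Ric(N)=2k^2$.
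\end{proposition}

\begin{proof}
Following \cite{AR}, consider the traceless symmetric tensor
$$S=2H(\sigma-Hg)-\left(dt^2-\tfrac12|T|^2g\right).$$
By (\ref{basic}), $\dv S=2H\nu\,dt-(\Delta t)\,dt=0$. In a conformal coordinate $z$ these are the Cauchy--Riemann equations for the quadratic differential $(S_{11}-iS_{12})\,dz^2$. So $S=0$ by (a), that is,
$$A=(2H-k)\,\mathrm{Id}+\frac1{2H}\,dt\otimes T.$$
The principal curvatures are therefore $k$ and $2H-k$, and
$$|\sigma|^2+\Ric(N)=k^2+(2H-k)^2+4H(k-H)=2k^2.$$

Substitute $A$ and $T=(-\nu n,1-\nu^2)$ in (\ref{R4}). The horizontal and vertical parts of $dN$ give
\begin{equation}\label{dw}
dw=k\,dp+\frac{\nu}{2H}\,w\,dt,\qquad d\nu=-k\,dt.
\end{equation}
By the second equation $dk/k=\nu\,dt/(2H)$, so the first one says that
$$e=\frac wk-p$$
is a constant vector. By (\ref{alg}), $|e|=1$ and $\langle w,e\rangle=2H$. Thus $\xi=w-2He$ is orthogonal to $e$ and $|\xi|^2=4Hk-4H^2=1-\nu^2$. In other words, $G=(\xi,\nu)$ maps $\Sigma$ to the unit sphere of the 3-space $e^\perp\times\mathbb R$. Squaring (\ref{dw}) and using (\ref{alg}) we find
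$$|dw|^2+d\nu^2=k^2|dp|^2-\frac{k\nu^2}{H}dt^2+\frac{k\nu^2}{H}dt^2+k^2dt^2=g_0.$$
So $G$ is a local isometry from $(\Sigma,g_0)$ to the unit sphere. It is a covering because $\Sigma$ is closed, and hence it is an isometry.

In terms of $(\xi,\nu)$ the immersion reads, for some constant $t_0$,
$$p=\frac{\xi+(2H-k)e}{k},\qquad t=t_0-\int_0^\nu\frac{4H\,ds}{1+4H^2-s^2}.$$
This map depends only on $H$, $e$ and $t_0$, and it commutes with the rotations about $e$. It is injective, since $t$ determines $\nu$ and $k$, and then $p$ determines $\xi$.
\end{proof}

To define the critical value of the mean curvature, put
$$I(H)=\int_0^1\frac{ds}{1+4H^2-s^2}=\frac1{\sqrt{1+4H^2}}\tanh^{-1}\frac1{\sqrt{1+4H^2}}.$$
On $(0,1/\sqrt2)$ the function $(2-4H^2)I(H)$ is a product of two positive decreasing functions, and it decreases strictly from $+\infty$ to $0$. For $H\geq1/\sqrt2$ it is nonpositive. Hence there is exactly one $H_0>0$ with
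$$(2-4H_0^2)\,I(H_0)=3.$$
Numerically, $H_0\approx0.185$.

\begin{theorem}\label{threshold}
A sphere of constant mean curvature $H>0$ immersed in $\mathbb S^2\times\mathbb R$ is stable if and only if $H\geq H_0$.
\end{theorem}

\begin{proof}
Let $\Delta_0$ and $dA_0=k^2dA$ be the Laplacian and the area element of $g_0$. By Proposition \ref{round}, $L=k^2(\Delta_0+2)$. Thus $Q(1,1)=-8\pi$, and (b) gives $L\nu=0$ and
\begin{equation}\label{poincare}
Q(u,u)\geq0\quad\text{whenever }\int_\Sigma u\,dA_0=0.
\end{equation}
Consider the function $v=4H+t\nu$. By (\ref{basic}), (\ref{alg}) and (\ref{dw}),
$$Lv=8Hk^2+2H\nu^2-2k|T|^2=8H^2k+2H\nu^2=2H(1+4H^2).$$
Call this positive constant $c$, so that $Q(u,v)=-c\int_\Sigma u\,dA$ for every $u$. Let $|\Sigma|$ be the area of $\Sigma$ and $m$ the mean value of $v$, both for $dA$.

We claim that $\Sigma$ is stable if and only if $m\geq0$. This is a case of Koiso's criterion \cite{K}, which we check directly. If $m<0$, then $v-m$ violates (\ref{stab}), because
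$$Q(v-m,v-m)=cm|\Sigma|-8\pi m^2<0.$$
Suppose $m\geq0$ and let $\int_\Sigma u\,dA=0$. As $2\int_\Sigma v\,dA_0=\int_\Sigma Lv\,dA\neq0$, there is a real number $a$ with $\int_\Sigma(u+av)\,dA_0=0$. By (\ref{poincare}),
$$0\leq Q(u+av,u+av)=Q(u,u)-a^2cm|\Sigma|\leq Q(u,u),$$
and the claim follows.

It remains to find the sign of $m$. From $\Delta t=2H\nu$ we get $2H\int_\Sigma t\nu\,dA=-\int_\Sigma|T|^2dA$. Also $\int_\Sigma f(\nu)\,dA_0=2\pi\int_{-1}^1f(s)\,ds$ for continuous $f$, since $\nu$ is a coordinate on the unit sphere. Write $D(s)=1+4H^2-s^2$, so that $4Hk=D(\nu)$. Then
$$m|\Sigma|=\int_\Sigma(6H-2k)\,dA=32\pi H\int_0^1\left(\frac{12H^2}{D^2}-\frac1D\right)ds.$$
Integrating $(s/D)'=2(1+4H^2)/D^2-1/D$ gives
\begin{equation}\label{I2}
2(1+4H^2)\int_0^1\frac{ds}{D^2}=I(H)+\frac1{4H^2}.
\end{equation}
Consequently
$$m|\Sigma|=\frac{16\pi H}{1+4H^2}\Big(3-(2-4H^2)I(H)\Big),$$
which is nonnegative exactly when $H\geq H_0$.
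\end{proof}

\begin{remark}
Formula (\ref{I2}) also gives Pedrosa's expression for the area, $|\Sigma|=8\pi(1+4H^2I)/(1+4H^2)$. Its derivative in $H$ equals
$$\frac{32\pi H}{(1+4H^2)^2}\Big((2-4H^2)I(H)-3\Big).$$
So $H_0$ is the value at which the area is largest, which is how it is defined in \cite{S1}.
\end{remark}

\begin{remark}
The point $e$ is the common center of the level circles, as in \cite{L}. Since $p\times n=\xi\times e$, the map $G$ differs by a quarter turn from the Gauss map $(p\times n,\nu)$, whose relation to the Abresch--Rosenberg differential is studied in \cite{LR}. Written as a function of $\nu$, with $t_0=0$, the function $v$ is the analogue of the solution found in \cite{TU}.
\end{remark}

\section{TEST FUNCTIONS ON SURFACES OF POSITIVE GENUS}

The next statement involves no assumption on the mean curvature. The real and imaginary parts of the map $\phi$ in its proof are conjugate harmonic vector fields, the test functions of \cite{Pa,R,TU}. Norms in $\mathbb C^d$ are Hermitian.

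\begin{proposition}\label{test}
Let $x:\Sigma\to\mathbb R^d$ be an immersion of a closed connected oriented surface of positive genus, and let $B_0$ be the traceless part of its second fundamental form $B$. Then there is a smooth map $\phi:\Sigma\to\mathbb C^d$, not identically zero, such that
$$\int_\Sigma\phi\,dA=0\qquad\text{and}\qquad\int_\Sigma|\nabla\phi|^2dA=\int_\Sigma|B_0|^2|\phi|^2dA.$$
\end{proposition}

\begin{proof}
By (a) there is a holomorphic 1-form $\omega\neq0$. In a conformal coordinate write $g=\lambda|dz|^2$ and $\omega=f\,dz$, and put
$$\phi=\frac f\lambda\,x_{\bar z}.$$
Equivalently, $\phi\,dA=\frac i2\,\omega\wedge dx=-\frac i2\,d(x\omega)$. So $\phi$ is globally defined and has integral zero. It is not identically zero, as $|\phi|^2=|f|^2/(2\lambda)$.

The tangential part of $x_{\bar z\bar z}$ is $(\lambda_{\bar z}/\lambda)x_{\bar z}$, and $f_{\bar z}=0$. Therefore
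$$\phi_{\bar z}=\frac f\lambda\,B(\partial_{\bar z},\partial_{\bar z})=\frac f4\,(B_{11}-B_{22}+2iB_{12}),$$
where the indices refer to the orthonormal frame along the coordinate lines. Since $|B_0|^2=\frac12|B_{11}-B_{22}|^2+2|B_{12}|^2$, this gives $\frac4\lambda|\phi_{\bar z}|^2=|B_0|^2|\phi|^2$. Hence
$$|\nabla\phi|^2dA=\frac2\lambda\left(|\phi_z|^2+|\phi_{\bar z}|^2\right)dA=|B_0|^2|\phi|^2dA+i\sum_{j=1}^d d\phi_j\wedge d\bar\phi_j.$$
The last term is exact, so its integral vanishes.
\end{proof}

\section{STABLE CMC SURFACES IN $\mathbb S^2\times\mathbb R$}

\begin{theorem}[Souam \cite{S1}]\label{main}
A closed CMC surface $\Sigma$ immersed in $\mathbb S^2\times\mathbb R$ is stable if and only if it is a finite union of horizontal slices or an embedded rotational sphere with $H\geq H_0$.
\end{theorem}

\begin{proof}
If $H=0$, the height $t$ is harmonic, hence constant on each component. Each component then covers a slice, and so is a slice. On a union of slices $L=\Delta$, so such a union is stable.

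Let $H>0$ and let $\Sigma$ be stable. Since $|\sigma|^2+\Ric(N)>0$, the form $Q$ is negative on every nonzero locally constant function. No such function can then have integral zero, so $\Sigma$ is connected.

Suppose its genus is positive. By (\ref{R4}), the immersion of $\Sigma$ in $\mathbb R^4$ has
$$|B_0|^2=|\sigma|^2-2H^2+\tfrac12|T|^4.$$
Let $u_1,\dots,u_8$ be the real components of the map $\phi:\Sigma\to\mathbb C^4$ of Proposition \ref{test}. They have integral zero and, since $|T|\leq1$,
$$\sum_{j=1}^8Q(u_j,u_j)=-\int_\Sigma\left(2H^2+|T|^2-\tfrac12|T|^4\right)|\phi|^2dA<0.$$
This contradicts (\ref{stab}). So $\Sigma$ is a sphere. It is embedded and rotational by Proposition \ref{round}, and $H\geq H_0$ by Theorem \ref{threshold}. Conversely, the same theorem shows that spheres with $H\geq H_0$ are stable.
\end{proof}

\section{STABILITY OF CMC SPHERES IN $\mathbb H^2\times\mathbb R$}

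Changing some signs in Section 2 gives the remaining part of \cite[Theorem 2.2]{S1}.

\begin{theorem}
Every CMC sphere immersed in $\mathbb H^2\times\mathbb R$ is stable.
\end{theorem}

\begin{proof}
The height is not constant, hence not harmonic, and so $H>0$. View $\mathbb H^2$ as a sheet of $\langle p,p\rangle=-1$ in Minkowski 3-space. Now
$$\Ric(N)=-|T|^2,\qquad \dv\sigma=-\nu\,dt,\qquad dN=-A-\nu\,dt\,(p,0).$$
The traceless tensor $2H(\sigma-Hg)+dt^2-\frac12|T|^2g$ is divergence free, so it vanishes. With $k=H-|T|^2/(4H)$ and $w=n+2Hp$, we obtain $|\sigma|^2+\Ric(N)=2k^2$ and
$$dw=k\,dp-\frac\nu{2H}\,w\,dt,\qquad d\nu=-k\,dt,\qquad dk=-\frac{\nu}{2H}\,k\,dt.$$
The last equation is linear and homogeneous in $k$, and $k=H$ where $t$ is largest. Hence $k>0$ everywhere, and $e=w/k-p$ is again constant.

From $\langle w,w\rangle=-4Hk$ and $\langle w,p\rangle=-2H$ we get $\langle e,e\rangle=-1$ and $\langle w,e\rangle=-2H$. Thus $G=(w-2He,\nu)$ takes its values in the unit sphere of the Euclidean space $e^\perp\times\mathbb R$. As before $\langle dG,dG\rangle=k^2g$, so $G$ is an isometry for this metric. Therefore $L\nu=0$ and (\ref{poincare}) holds. Moreover $\nu$ vanishes somewhere, and there $k>0$ means $4H^2>1$.

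The function $v=4H-t\nu$ satisfies
$$Lv=2H(4H^2-1)>0,\qquad\int_\Sigma v\,dA=\int_\Sigma\left(4H+\frac{|T|^2}{2H}\right)dA>0.$$
The argument for $m\geq0$ in the proof of Theorem \ref{threshold} now shows that $\Sigma$ is stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} U. Abresch \& H. Rosenberg: {\em A Hopf differential for constant mean curvature surfaces in $\mathbb S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$.} Acta Math. 193 (2004), 141--174.

\bibitem{BCE} J. L. Barbosa, M. do Carmo \& J. Eschenburg: {\em Stability of hypersurfaces of constant mean curvature in Riemannian manifolds.} Math. Z. 197 (1988), 123--138.

\bibitem{EM} J. M. Espinar \& P. Mira: {\em The isoperimetric problem in the Riemannian Heisenberg 3-space.} arXiv:2611.08309.

\bibitem{GH} P. Griffiths \& J. Harris: {\em Principles of algebraic geometry.} Wiley, New York, 1978.

\bibitem{K} M. Koiso: {\em Deformation and stability of surfaces with constant mean curvature.} Tohoku Math. J. (2) 54 (2002), 145--159.

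\bibitem{L} M. L. Leite: {\em An elementary proof of the Abresch--Rosenberg theorem on constant mean curvature immersed surfaces in $\mathbb S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$.} Q. J. Math. 58 (2007), 479--487.

\bibitem{LR} M. L. Leite \& J. Ripoll: {\em On quadratic differentials and twisted normal maps of surfaces in $\mathbb S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$.} Results Math. 60 (2011), 351--360.

\bibitem{Pa} B. Palmer: {\em Index and stability of harmonic Gauss maps.} Math. Z. 206 (1991), 563--566.

\bibitem{P} R. Pedrosa: {\em The isoperimetric problem in spherical cylinders.} Ann. Global Anal. Geom. 26 (2004), 333--354.

\bibitem{R} A. Ros: {\em One-sided complete stable minimal surfaces.} J. Differential Geom. 74 (2006), 69--92.

\bibitem{S1} R. Souam: {\em On stable constant mean curvature surfaces in $\mathbb S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$.} Trans. Amer. Math. Soc. 362 (2010), 2845--2857; arXiv:0709.4204.

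\bibitem{S2} R. Souam: {\em Stable CMC and index one minimal surfaces in conformally flat manifolds.} arXiv:1306.4458.

\bibitem{TU} F. Torralbo \& F. Urbano: {\em Compact stable constant mean curvature surfaces in homogeneous 3-manifolds.} Indiana Univ. Math. J. 61 (2012), 1129--1156; earlier version at arXiv:0906.1439.

\end{thebibliography}

\end{document}
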